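\documentclass{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[colorlinks,allcolors=blue]{hyperref}

\def\C{\mathbb C}
\def\D{\mathbb D}
\def\N{\mathbb N}
\def\R{\mathbb R}
\def\Z{\mathbb Z}
\def\d{\mathrm d}
\def\e{\mathrm e}
\def\H{\mathcal H}
\def\Hardy{\mathsf H^2}
\def\M{\mathcal M}
\def\Nb{\mathcal N}
\def\kk{\mathfrak k}
\def\Dt{\mathfrak D}
\def\Kt{\mathfrak K}
\def\Xt{\mathfrak X}
\def\DN{\Delta_{\mathrm N}}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\Ran}{Ran}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator*{\slim}{s-lim}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Remark}[Theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{Discrete Laplacian in a half-space with an arbitrary surface potential:
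Wave operators, evanescent waves, and optimal remainder estimates}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We extend the wave operator formula of Nguyen, Richard and Tiedra de Aldecoa from
periodic potentials on the boundary of $\Z\times\N$ to all real potentials on the
boundary of $\Z^d\times\N$. The remainder has norm at most $Cn^{-1/2}$ on the $n$-th
layer, with $C$ an absolute constant, and this exponent is optimal. It is
Hilbert--Schmidt on each half-line normal to the boundary after almost every constant
shift of the potential, but it is not always compact there. For periodic potentials, we
show that the singular values of a compact fiber of the remainder are
$O(\e^{-c\sqrt j})$, we find their exact logarithmic asymptotics for a natural form of
the formula, and we prove that all Schatten norms are integrable in the quasi-momentum.
\end{abstract}

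\textbf{2010 Mathematics Subject Classification:} 81Q10, 47A40, 47B35

\smallskip

\textbf{Keywords:} wave operators, surface potentials, thresholds, singular values.

\tableofcontents

\section{Introduction and main results}\label{sec_intro}

The topological approach to Levinson's theorem rests on formulas which express a wave
operator through the scattering operator and a universal operator, up to a small
remainder \cite{IT,KR}. For potentials carried by the boundary of a discrete half-space,
such a formula was found by Nguyen, Richard and Tiedra de Aldecoa \cite{NRT}, assuming
that the boundary is one-dimensional and that the potential is periodic. In this paper,
we remove both assumptions and we determine how small the remainder is.

Let $d\ge1$, $\N:=\{0,1,\dots\}$ and $\H:=\ell^2(\Z^d\times\N)$. We write $A$ for the
adjacency operator of $\Z^d$, and $\DN$ for the Neumann adjacency operator of $\N$,
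that is, the Jacobi matrix with zero diagonal and off-diagonal entries
$\sqrt2,1,1,\dots$ Operators acting on one variable are tacitly tensored with the
identity. Let $\gamma_n\psi:=\psi(\,\cdot\,,n)$ be the restriction to the $n$-th layer.
For any function $v:\Z^d\to\R$, bounded or not, we set
$$
H_0:=A+\DN,\qquad H:=H_0+\gamma_0^*v\gamma_0.
$$
The wave operators $W_\pm:=\slim_{t\to\pm\infty}\e^{itH}\e^{-itH_0}$ exist for every
$v$; with the Dirichlet condition, this is a result of Jak\v si\'c and Last \cite{JL}.
The scattering operator $S:=W_+^*W_-$ is a contraction commuting with $H_0$. We do not
assume that it is unitary.

With $c_0:=1$ and $c_n:=\sqrt2$ for $n\ge1$, the cosine transform
$\widehat f(\omega):=\sum_nc_n\cos(n\omega)f(n)$ is unitary from $\ell^2(\N)$ to
$L^2((0,\pi),\d\omega/\pi)$, and it turns $\DN$ into $2\cos\omega$. The map
\begin{equation}\label{eq_s}
f\mapsto(\pi\cosh s)^{-1/2}\,\widehat f\big(\arccos(\tanh s)\big)
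\end{equation}
is unitary from $\ell^2(\N)$ to $L^2(\R,\d s)$. Let $\Xt$ and $\Dt$ be the operators
corresponding to $s$ and $-i\,\d/\d s$. The formula of \cite{NRT} reads
\begin{equation}\label{eq_NRT}
W_--1=\Pi_0(S-1)+\Kt,\qquad
\Pi_0:=\tfrac12\big(1-\tanh(\pi\Dt)-i\cosh(\pi\Dt)^{-1}\tanh(\Xt)\big),
\end{equation}
and we take it as the definition of the remainder $\Kt$.

For $d=1$ and $v\ne0$ of period $N$, it is proved in \cite{NRT} that the Floquet fibers
$\Kt^\theta$ are compact, except in a \emph{degenerate case}: $\theta=0$, $N$ is even,
and $v$ vanishes on all even sites or on all odd sites. Levinson's theorem at fixed
$\theta$ was deduced from this in \cite{APRR}, and the non-compact term of the
degenerate case was analysed in \cite{NPR}. These results give no rate for the
compactness and no control of the dependence on $\theta$. To our knowledge, no estimate
on $\Kt$ is known for non-periodic potentials of this kind.

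It is useful to consider also a second form of the formula, namely
\begin{equation}\label{eq_Pi}
W_--1=\Pi(S-1)+K,\qquad
(\Pi f)(n):=\frac{c_n}2\int_0^\pi\e^{-in\omega}\widehat f(\omega)\,\frac{\d\omega}\pi.
\end{equation}
The operator $\Pi$ keeps the outgoing half of each standing wave $\cos(n\omega)$. It is
the operator which arises in \cite[Sec.~4.1]{NRT} before being simplified to $\Pi_0$,
and $\Pi-\Pi_0$ is compact in $\ell^2(\N)$. The advantage of \eqref{eq_Pi} is that $K$
consists exactly of the evanescent waves created at the boundary, see Proposition
\ref{prop_E}. Our first result needs no hypothesis on the potential.

\begin{Theorem}\label{thm_all}
There is an absolute constant $C$ such that, for all $d\ge1$ and all $v:\Z^d\to\R$,
$$
\|\gamma_n\Kt\|+\|\gamma_nK\|\le C(n+1)^{-1/2},\quad n\in\N.
$$
Moreover, if $\chi\in C([-2,2])$ vanishes at $\pm2$, then
$\|1_{\{n\ge M\}}\chi(\DN)\Kt\|\to0$ as $M\to\infty$, uniformly in $d$ and $v$.
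\end{Theorem}

Without periodicity, the natural substitute for the compactness of the fibers is the
compactness of $1_{\Lambda\times\N}\Kt$ for finite sets $\Lambda\subset\Z^d$. We show
that it holds generically, but not always. We denote by $\delta_{x,n}$ the canonical
basis of $\H$, and indicate the potential by an index when needed.

\begin{Theorem}\label{thm_local}
\begin{enumerate}
\item[(a)] For all $v:\Z^d\to\R$, $x\in\Z^d$ and $n\ge1$, one has
$$
\int_\R\|K_{v+\alpha}^*\delta_{x,n}\|^2\,\d\alpha\le\frac8{4n^2-1}.
$$
For almost every $\alpha\in\R$, the operator $1_{\Lambda\times\N}\Kt_{v+\alpha}$ is
Hilbert--Schmidt for all finite $\Lambda$.
\item[(b)] For each $d$, there is a potential $v$ tending to $0$ at infinity such that
$1_{\{0\}\times\N}\Kt$ is not compact and
$\limsup_{n\to\infty}n^{1/2}\|\Kt^*\delta_{0,n}\|>0$. The same holds for $K$.
\end{enumerate}
\end{Theorem}

So the exponent $1/2$ in Theorem \ref{thm_all} is optimal, and ``almost every'' cannot
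be replaced by ``every'' in (a).

Assume now that $v$ is periodic, with $N$ sites in a period cell. In the fiber
$\theta\in[-\pi,\pi]^d$, the operators $A$ and $v$ become $N\times N$ matrices
$A^\theta$ and $v$. Let $P_a$ be the spectral projection of $A^\theta$ for the
eigenvalue $a$. For $\mu\in\C\setminus[-2,2]$, let $z(\mu)$ be the solution of
$z+z^{-1}=\mu$ in the unit disc $\D$, and let $L(\mu):=z(\mu)^{-1}-z(\mu)$. For
$\mu\in[-2,2]$, we use the limit from above $L(\mu):=i\sqrt{4-\mu^2}$. To each of the
pairs $e=(a,\pm)$, which we call \emph{edges}, we associate the nonnegative matrix in
$\Ran P_a$
\begin{equation}\label{eq_rho}
\varrho_e(x):=(x^{-2}-1)P_a\,\rho\big(a\pm(x+x^{-1})\big)P_a,\qquad
\rho(\lambda):=\tfrac1\pi\im\big(v-L(\lambda-A^\theta)\big)^{-1},
\end{equation}
defined for a.e.\ $x\in(0,1)$. We shall see that $\varrho_e$ is analytic at $x=1$. Its
eigenvalues thus vanish there to some orders $m_{e,i}\in\N\cup\{\infty\}$, and we set
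$\sigma:=\sum_{e,i}1/m_{e,i}$. Finally, $s_j(T)$ is the $j$-th singular value of an
operator $T$, and $\Nb(\varepsilon;T):=\#\{j\mid s_j(T)>\varepsilon\}$.

\begin{Theorem}\label{thm_per}
Let $d\ge1$ and let $v$ be periodic.
\begin{enumerate}
\item[(a)] $\Kt^\theta$ is compact if and only if, whenever $a$ and $a+4$ are both
eigenvalues of $A^\theta$, the space $(P_a+P_{a+4})\ker\big(v-L(a+2-A^\theta)\big)$ is
invariant under $P_a$.
\item[(b)] In that case, $\sigma\le2(N-1)$ and
$$
\lim_{\varepsilon\searrow0}\frac{\Nb(\varepsilon;K^\theta)}{\log^2\varepsilon}
=\frac{2\sigma}{\pi^2}.
$$
Moreover, $s_j(\Kt^\theta)\le C\e^{-c\sqrt j}$ for some $C,c>0$. If $\sigma>0$, then
also $s_j(\Kt^\theta)\ge\e^{-C\sqrt j}$ for large $j$.
\item[(c)] If $d=1$, $N\ge2$ and $\theta\notin\pi\Z$, then $\sigma=2(N-1)$ for all $v$
outside a proper algebraic subset of $\R^N$. For these $v$,
$$
s_j(K^\theta)=\exp\Big(-\big(\tfrac\pi2+o(1)\big)\sqrt{j/(N-1)}\,\Big).
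$$
\item[(d)] There is a constant $C_v$ such that
$\int\Nb(\varepsilon;\Kt^\theta)\,\d\theta\le C_v\log^2(2/\varepsilon)$ for
$\varepsilon\in(0,1)$. In particular,
$\int\sum_js_j(\Kt^\theta)^p\,\d\theta<\infty$ for all $p>0$.
\end{enumerate}
\end{Theorem}

For $d=1$, point (a) gives back the known dichotomy (Remark \ref{rem_deg}), and points
(b)--(c) replace compactness by the optimal decay rate. Point (d) shows that $\Kt$ is
trace class per unit area of the boundary, for every periodic $v$. For a stationary
random potential, Theorem \ref{thm_local}(a) and Fubini's theorem show that
$\Kt_{v+\alpha}$ is Hilbert--Schmidt per unit area for almost every $\alpha$. We have
not been able to decide whether exceptional values of $\alpha$ can occur in this
stationary setting.

Let us comment on the proofs. Splitting generalised eigenfunctions into incoming and
outgoing waves is the method used in one dimension in \cite{Ino,IT,KR}. Since no limiting
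absorption principle is available for a general $v$, we perform the splitting in the
time domain. Theorem \ref{thm_local} uses in addition spectral averaging \cite{CH} and
Rosenblum's estimate from trace class scattering theory \cite[Sec.~X.4]{Kat}. Theorem
\ref{thm_per} is reduced to a Hankel problem of the type solved by Widom \cite{Wid}.
The additivity of the contributions of the edges is an analogue, in the
root-exponential scale, of the localisation principle of Pushnitski and Yafaev
\cite{PY}.

\section{Direct integral decompositions and abstract setting}\label{sec_setting}

If $v$ has periods $N_1,\dots,N_d$, the Bloch--Floquet transformation in the variable
$x$ decomposes all the above operators into fibers acting in $\ell^2(\N;\C^N)$, with
$N=N_1\cdots N_d$. The entries of $A^\theta$ are trigonometric polynomials in $\theta$,
and its eigenvalues are
\begin{equation}\label{eq_eigen}
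\sum_{l=1}^d2\cos\big((\theta_l+2\pi j_l)/N_l\big),\quad j_l\in\{1,\dots,N_l\}.
\end{equation}
To treat the fibers and the full operators together, we let from now on
$\H=\ell^2(\N;\kk)$ with $\kk$ a separable Hilbert space, $A$ a bounded self-adjoint
operator in $\kk$, and $v$ a self-adjoint operator in $\kk$. The definitions of $H_0$,
$H$, $W_\pm$, $S$, $\Kt$ and $K$ are unchanged.

We recall why $W_\pm$ exist. If $\widehat f\in C^\infty_{\rm c}((0,\pi);\kk)$, then
$\|\gamma_n\e^{-itH_0}f\|=\|\gamma_n\e^{-it\DN}f\|$ decays rapidly in $t$ for each $n$.
For $\mathcal J:=1-\gamma_0^*\gamma_0$, the operator
$H\mathcal J-\mathcal JH_0=\sqrt2(\gamma_0^*\gamma_1-\gamma_1^*\gamma_0)$ does not
depend on $v$. By Cook's method, $\e^{itH}\mathcal J\e^{-itH_0}f$ converges to
$W_\pm f$, uniformly in $v$. Because of this uniformity, $W_\pm$ are strongly continuous
under bounded strong convergence of $v$. Hence $W_\pm^*$, $S$ and $K$ are weakly
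continuous.

For $\im\zeta>0$ and $\xi\in\kk$, the solution of $(H-\zeta)\psi=\gamma_0^*\xi$ has the
form $\psi(n)=c_nz(\zeta-A)^n\psi(0)$. The equation at $n=0$ then gives
\begin{equation}\label{eq_g}
g(\zeta):=\gamma_0(H-\zeta)^{-1}\gamma_0^*=\big(v-L(\zeta-A)\big)^{-1},\qquad
\im g=g^*\im L(\zeta-A)\,g.
\end{equation}
Note that $\im L(\mu)\ge\im\mu$ for $\im\mu>0$, since $L=\mu-2z$ and $\im z<0$.

\section{Structure of the wave operators}\label{sec_structure}

\subsection{Main term of the wave operators}

The operator $1-\Pi$ is given by \eqref{eq_Pi} with $\e^{in\omega}$ in place of
$\e^{-in\omega}$. Bessel's inequality shows that $\Pi$ and $1-\Pi$ are contractions.
For $\widehat f\in C^\infty_{\rm c}((0,\pi);\kk)$, integrations by parts in $\omega$
give
\begin{equation}\label{eq_inout}
\lim_{t\to-\infty}\|\Pi\e^{-it\DN}f\|=0,\qquad
\lim_{t\to+\infty}\|(1-\Pi)\e^{-it\DN}f\|=0,
\end{equation}
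and these limits extend to all $f\in\H$ by density. The two remainders are related by
\begin{equation}\label{eq_KK}
\Kt=K+R(S-1),\qquad R:=\Pi-\Pi_0.
\end{equation}
The next lemma is proved in the Appendix.

\begin{Lemma}\label{lem_R}
The operator $R$ is compact in $\ell^2(\N)$, with
$\Nb(\varepsilon;R)\le C\log^2(2/\varepsilon)$ for $\varepsilon\in(0,1)$, and
$\|\gamma_nR\|\le C(n+1)^{-1}$.
\end{Lemma}

\begin{Remark}
In a fiber with $S\ne1$, the main term does not decay away from the boundary. Indeed,
$\Pi^*\gamma_n^*P_a$ is obtained from $\Pi^*\gamma_1^*P_a$ by applying a unimodular
function of $H_0$. So $\|P_a\gamma_n\Pi(S-1)\|$ is independent of $n\ge1$. It is
nonzero for some $a$, because the ranges of the operators $\Pi^*\gamma_1^*P_a$ are
together cyclic for $H_0$.
\end{Remark}

\subsection{Remainder term of the wave operators}

We introduce the operator
$$
E:=1-(1-\Pi)W_-^*-\Pi W_+^*,
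$$
which satisfies $\|E\|\le3$ and $K=EW_-$. To describe it, we use Fourier multipliers in
time. If $\phi(\mu)=\int k(t)\e^{-i\mu t}\,\d t$ with $k\in L^1(\R)$, we call $k$ the
kernel of $\phi$, and we set $\phi(i\partial_t)u:=\int k(t')u(\,\cdot+t')\,\d t'$ for
bounded continuous functions $u$. We recall the elementary inequality
\begin{equation}\label{eq_Carlson}
\|k\|_{L^1}\le C\|\phi\|_{L^2}^{1/2}\|\phi'\|_{L^2}^{1/2}.
\end{equation}
Fix an even function $\beta\in C^\infty_{\rm c}((-4,4))$, equal to $1$ on $[-1,1]$ and
nonincreasing on $[0,4)$. For $j\in\Z$, set
$$
\eta_j(\mu):=\beta\big(4^{-j}(|\mu|-2)\big)-\beta\big(4^{1-j}(|\mu|-2)\big)
\quad\hbox{if $|\mu|>2$,}
$$
and $\eta_j(\mu):=0$ otherwise. These functions form a partition of unity on
$\{|\mu|>2\}$.

\begin{Proposition}\label{prop_E}
Let $k_{J,n}$ be the kernel of $z^n\sum_{-J<j\le J}\eta_j$. Then, for $n\in\N$,
\begin{equation}\label{eq_E}
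\gamma_nE=c_n\slim_{J\to\infty}\int_\R k_{J,n}(t)\,\e^{itA}\gamma_0\e^{-itH}\,\d t.
\end{equation}
Moreover, there is an absolute constant $C$ such that, for $n\ge1$,
\begin{equation}\label{eq_decay}
\|\gamma_nE\|\le Cn^{-1/2},\qquad
\|(\gamma_{n+4}-2\gamma_{n+2}+\gamma_n)E\|\le Cn^{-5/2}.
\end{equation}
\end{Proposition}

The formula \eqref{eq_E} gives a meaning to the double operator integral
$$
\gamma_nE=c_n\iint_{|\lambda-a|>2}z(\lambda-a)^n\,1_{\d a}(A)\,\gamma_0\,
1_{\d\lambda}(H).
$$

\begin{proof}
Let $\|\psi\|=1$, and set
$$
r(t):=\e^{itA}\e^{-itH}\psi-(1-\Pi)\e^{-it\DN}W_-^*\psi-\Pi\e^{-it\DN}W_+^*\psi.
$$
This function is continuous and bounded by $3$, and $r(0)=E\psi$. For an $\H$-valued
function $w$, we write $w_n:=c_n^{-1}\gamma_nw$. Each of the three terms of $r$, and
therefore each function $w=\phi(i\partial_t)r$, solves
\begin{equation}\label{eq_free}
i\partial_tw_n=w_{n+1}+w_{n-1},\quad n\ge1.
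\end{equation}
Neither $A$ nor $v$ appears in this equation. Furthermore,
$\e^{itH_0}\e^{-itH}\psi\to W_\pm^*\psi$ weakly as $t\to\pm\infty$. Together with
\eqref{eq_inout}, this shows that $\e^{it\DN}r(t)\to0$ weakly as $t\to\pm\infty$.

(i) \emph{Frequencies in $(-2,2)$.} Let $\chi\in C^\infty_{\rm c}((-2,2))$ and
$w:=\chi(i\partial_t)r$. We claim that $w=0$. By dominated convergence,
$\e^{it\DN}w(t)\to0$ weakly as $t\to\pm\infty$. By \eqref{eq_free}, we have
$iw'-\DN w=\gamma_0^*h$, where $h$ is a bounded $\kk$-valued function whose frequencies
lie in $\supp\chi$. For $\widehat f\in C^\infty_{\rm c}((0,\pi);\kk)$, we integrate the
derivative of $\langle\e^{-it\DN}f,w(t)\rangle$ over $\R$ and get
$$
\int_\R\big\langle\gamma_0\e^{-it\DN}f,h(t)\big\rangle\,\d t=0.
$$
Every function $\int_{-2}^2\e^{-i\mu t}F(\mu)\,\d\mu$ with
$F\in C^\infty_{\rm c}((-2,2);\kk)$ is of the form $\gamma_0\e^{-it\DN}f$. So $h$ has no
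frequency in $(-2,2)$, and $h=0$. Then $\e^{it\DN}w(t)$ is constant, and hence zero.

(ii) \emph{Frequencies close to $\pm2$.} Fix $b\in C^\infty_{\rm c}(\R)$, and let
$w:=b\big((i\partial_t\mp2)/y\big)r$ with $y\in(0,1]$. We claim that
\begin{equation}\label{eq_quarter}
\sup_{t,n}\|w_n(t)\|\le C_b\,y^{1/4}.
\end{equation}
Indeed, $\|w(t)\|\le C_b$ and $\|(i\partial_t\mp2)w(t)\|\le C_by$. By \eqref{eq_free},
the second differences of the sequence $u_n:=(\pm1)^nw_n(t)$ have $\ell^2$-norm at most
$C_by$. On $\{n,\dots,n+M\}$, the sequence $u$ thus differs by at most $C_bM^{3/2}y$
from the affine sequence which agrees with it at $n$ and $n+1$. An affine sequence on
this set is bounded by $CM^{-1/2}$ times its $\ell^2$-norm. Hence
$\|u_n\|\le C_b(M^{-1/2}+M^{3/2}y)$, and we take $M=\lceil y^{-1/2}\rceil$.

(iii) \emph{Frequencies outside $[-2,2]$.} Let $w^j:=\eta_j(i\partial_t)r$. By
\eqref{eq_quarter}, we have $\sup_t\|w^j_0(t)\|\le C\min(2^{j/2},1)$. Let
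$\widetilde\eta_j$ be a smooth cut-off at scale $4^j$, equal to $1$ near $\supp\eta_j$
and supported in $\{4^j/8\le|\mu|-2\le8\cdot4^j\}$. For $|\mu|>2$, one has
$$
|z|^{-1}\ge1+\sqrt{|\mu|-2},\qquad|z'/z|=(\mu^2-4)^{-1/2},\qquad
1-z^2\le C\sqrt{|\mu|-2}.
$$
By \eqref{eq_Carlson}, for $p\in\{0,2\}$ the kernel of $\widetilde\eta_jz^n(1-z^2)^p$
has $L^1$-norm at most
\begin{equation}\label{eq_mult}
C\min(2^j,1)^p\,(1+n2^j)^{1/2}\,(1+2^j/3)^{-n}.
\end{equation}
Write $\mathsf z:=(\widetilde\eta_jz)(i\partial_t)$ and
$d_n:=w^j_{n+1}-\mathsf zw^j_n$. Since $z+z^{-1}=\mu$, the equation \eqref{eq_free}
gives $d_{n-1}=\mathsf zd_n$ for $n\ge1$. Thus $d_n=\mathsf z^md_{n+m}$ for all $m$. The
functions $d_n$ are uniformly bounded and \eqref{eq_mult} tends to $0$ as $n\to\infty$,
so $d_n=0$. In other words, $w^j_n=\mathsf z^nw^j_0$.

(iv) For $J\ge2$, we have
$$
\beta\big(4^{-J}(|\mu|-2)\big)=\sum_{-J<j\le J}\eta_j(\mu)
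+\beta\big(4^J(\mu-2)\big)+\beta\big(4^J(\mu+2)\big)+\chi_J(\mu)
$$
with $\chi_J\in C^\infty_{\rm c}((-2,2))$. The kernels of the left-hand sides form an
approximate identity. So (i)--(iii) imply that
$$
r_n(0)=\lim_{J\to\infty}\sum_{-J<j\le J}\big((\eta_jz^n)(i\partial_t)r_0\big)(0).
$$
The last two terms of $r$ have frequencies in $[-2,2]$ and do not contribute to this
sum. This proves \eqref{eq_E}. Finally, for $n\ge1$, the two norms in \eqref{eq_decay}
are bounded, with $p=0$ and $p=2$ respectively, by
$$
C\sum_{j\in\Z}\min(2^j,1)^{p+1/2}(1+n2^j)^{1/2}(1+2^j/3)^{-n}\le Cn^{-p-1/2}.\qedhere
$$
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_all}]
The first claim follows from $K=EW_-$, $\|E\|\le3$, \eqref{eq_decay}, \eqref{eq_KK} and
Lemma \ref{lem_R}. For $n\ge3$, one has
$\gamma_n(\DN^2-4)=\gamma_{n+2}-2\gamma_n+\gamma_{n-2}$. So \eqref{eq_decay} gives
$\|1_{\{n\ge M\}}(\DN^2-4)K\|\le CM^{-2}$. Since $\DN$ is tridiagonal, the second claim
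holds for $K$ when $\chi$ is a polynomial vanishing at $\pm2$. It holds for general
$\chi$ by uniform approximation. The term $R(S-1)$ is handled by the compactness of $R$
in $\ell^2(\N)$.
\end{proof}

\subsection{Compactness in the direction normal to the boundary}

In this section, $\kk=\ell^2(\Z^d)$.

\begin{proof}[Proof of Theorem \ref{thm_local}(a)]
Let $H_\alpha$ and $g_\alpha$ correspond to the potential $v+\alpha$, and let
$\im\zeta>0$. By \eqref{eq_g}, the function
$\alpha\mapsto\langle\xi,g_\alpha(\zeta)\xi\rangle$ is holomorphic near the closed lower
half-plane, has nonnegative imaginary part there, and is equivalent to
$\|\xi\|^2/\alpha$ as $\alpha\to-i\infty$. The Herglotz representation gives
$\int_\R\im g_\alpha(\zeta)\,\d\alpha=\pi$ in the weak sense.

Let $h\in L^1\cap L^2(\R;\kk)$ and $\widetilde h(\lambda):=\int\e^{it\lambda}h(t)\,\d t$.
For $y>0$, we have
$$
\iint\e^{-y|t-t'|}\big\langle\e^{it'H_\alpha}\gamma_0^*h(t'),
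\e^{itH_\alpha}\gamma_0^*h(t)\big\rangle\,\d t\,\d t'
=\frac1\pi\int\big\langle\widetilde h(\lambda),
\im g_\alpha(\lambda+iy)\,\widetilde h(\lambda)\big\rangle\,\d\lambda.
$$
We integrate in $\alpha$ and let $y\searrow0$. By Fatou's lemma,
$$
\int_\R\Big\|\int_\R\e^{itH_\alpha}\gamma_0^*h(t)\,\d t\Big\|^2\d\alpha
\le2\pi\|h\|_{L^2}^2.
$$
Take $h(t)=\overline{k_{J,n}(t)}\,\e^{-itA}\delta_x$. Then \eqref{eq_E}, the weak lower
semicontinuity of the norm and Fatou's lemma give, for $n\ge1$,
$$
\int_\R\|E_{v+\alpha}^*\delta_{x,n}\|^2\,\d\alpha\le2\int_{|\mu|>2}z(\mu)^{2n}\,\d\mu
=4\int_0^1z^{2n}(z^{-2}-1)\,\d z=\frac8{4n^2-1}.
$$
Since $K^*=W_-^*E^*$, this proves the inequality. Summing over $n$, and using
\eqref{eq_KK} and Lemma \ref{lem_R}, we obtain
$\sum_n\|\Kt_{v+\alpha}^*\delta_{x,n}\|^2<\infty$ for a.e.\ $\alpha$ and all $x$.
\end{proof}

The counterexample is built from weakly bound surface states. For $\alpha\in(0,1)$,
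define $q\in(0,1)$ by $q^{-1}-q=\alpha$, and set
$$
f_\alpha(n):=\Big(\frac{1-q^2}{1+q^2}\Big)^{1/2}c_nq^n,\qquad
\psi_\alpha:=\delta_0\otimes f_\alpha.
$$
Then $f_\alpha$ is a normalised eigenvector of $\DN+\alpha\gamma_0^*\gamma_0$ in
$\ell^2(\N)$. As $\alpha\searrow0$, it tends weakly to $0$, one has
$\|(\DN-2)f_\alpha\|\to0$, and $\sum_nf_\alpha(n)(n+1)^{-1/2}$ stays bounded.

\begin{Lemma}\label{lem_step}
Let $\Lambda\subset\Z^d$ be finite and $w:\Lambda\to[0,1]$. There are finitely supported
potentials $v_\alpha$, equal to $w$ on $\Lambda$ and with values in $\{0,\alpha\}$
elsewhere, such that $\liminf_{\alpha\searrow0}\|K_{v_\alpha}^*\psi_\alpha\|\ge1$.
\end{Lemma}

\begin{proof}
(i) Let $v'$ be equal to $w$ on $\Lambda$ and to $\alpha$ elsewhere. Let $H'$ and $H''$
be the Hamiltonians with potentials $v'$ and $\alpha$. Their difference has finite rank,
so the wave operators $\Omega_\pm$ of the pair $(H',H'')$ exist
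\cite[Thm.~X.4.4]{Kat}. Let $\xi\in\kk$ have a spectral density for $A$ bounded by $M$,
and let $\psi:=\xi\otimes f_\alpha$. Then $\e^{-itH''}\psi$ equals
$\e^{-itA}\xi\otimes f_\alpha$ up to a phase. So the function
$t\mapsto\langle\varphi,\e^{-itH''}\psi\rangle$ has $L^2$-norm at most
$(2\pi M)^{1/2}\|\varphi\|$, and at most $(2\pi M)^{1/2}f_\alpha(0)$ if
$\varphi=\delta_{x,0}$. Duhamel's formula and the intertwining property give
\begin{align*}
\|(\Omega_\pm-1)\psi\|^2&=2\re\langle\Omega_\pm\psi,(\Omega_\pm-1)\psi\rangle\\
&\le2\sum_{x\in\Lambda}\int_\R
\big|\langle\Omega_\pm^*\delta_{x,0},\e^{-itH''}\psi\rangle\big|\,
\big|\langle\delta_{x,0},\e^{-itH''}\psi\rangle\big|\,\d t
\le4\pi M|\Lambda|f_\alpha(0).
\end{align*}
Such vectors $\xi$ are dense, because $A$ is purely absolutely continuous. Thus
$\|(\Omega_\pm-1)\psi_\alpha\|\to0$ as $\alpha\searrow0$.

Next, $\Omega_\pm\psi_\alpha$ is orthogonal to $\Ran W_{\pm,v'}$, since
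$\langle\e^{-itH''}\psi_\alpha,\e^{-itH_0}\varphi\rangle$ has the same modulus as
$\langle\psi_\alpha,\e^{-it\DN}\varphi\rangle$, which tends to $0$ as $|t|\to\infty$. It
follows that $\|W_{\pm,v'}^*\psi_\alpha\|\to0$, and that
$\langle\psi_\alpha,E_{v'}\psi_\alpha\rangle\to1$. Let $v_\alpha$ be the restriction of
$v'$ to a large box depending on $\alpha$. By the weak continuity noted in Section
\ref{sec_setting}, we can choose the boxes so that
$\langle\psi_\alpha,E_{v_\alpha}\psi_\alpha\rangle\to1$.

(ii) For a finitely supported $v$, the operator $H$ has no singular spectrum in
$I:=(-2d-2,2d+2)$. To see this, let $G_0(\zeta)$ and $G(\zeta)$ be the compressions of
$-L(\zeta-A)^{-1}$ and $g(\zeta)$ to $\ell^2(\supp v)$. For $\zeta$ in the upper
half-plane and close to $\lambda\in I$, the symbol of $\im(-L(\zeta-A)^{-1})$ is
nonnegative, and bounded below on a fixed open subset of the torus. A nonzero
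trigonometric polynomial cannot vanish on that subset, so $\im G_0(\zeta)\ge c>0$.
Hence $G=v^{-1}-v^{-1}(v^{-1}+G_0)^{-1}v^{-1}$ is bounded near $\lambda$. This gives
the claim in the cyclic subspace of the vectors $\delta_{x,0}$, $x\in\supp v$. On its
orthogonal complement, $H$ coincides with $H_0$. As $W_-$ is complete for finite rank
perturbations, we get $W_-W_-^*\ge1_I(H)$.

(iii) Take $v=v_\alpha$. Since $\|\gamma_0\e^{-it\DN}f_\alpha\|\to0$ locally uniformly
in $t$, Duhamel's formula gives
$\langle\psi_\alpha,\e^{-itH}\psi_\alpha\rangle\to
\langle\delta_0,\e^{-it(A+2)}\delta_0\rangle$. So the spectral measures of $\psi_\alpha$
converge weakly to a probability measure carried by the open set $I$. By (ii), we get
$\|(1-W_-W_-^*)\psi_\alpha\|\to0$. Therefore
$$
\|K^*\psi_\alpha\|\ge|\langle\psi_\alpha,EW_-W_-^*\psi_\alpha\rangle|
\ge|\langle\psi_\alpha,E\psi_\alpha\rangle|-3\|(1-W_-W_-^*)\psi_\alpha\|\to1.\qedhere
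$$
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_local}(b)]
The map $v\mapsto\|K_v^*\psi\|$ is lower semicontinuous on $[0,1]^{\Z^d}$. Applying
Lemma \ref{lem_step} repeatedly, we find numbers $\alpha_j\searrow0$, finite sets
$\Lambda_j\nearrow\Z^d$, and a function $v$ with values in $\{0,\alpha_j\}$ on
$\Lambda_j\setminus\Lambda_{j-1}$, with the following property: for every potential in
$[0,1]^{\Z^d}$ which agrees with $v$ on $\Lambda_j$, one has
$\|K^*\psi_{\alpha_j}\|>1-1/j$. In particular, this holds for $v$ and for all $j$. Since
$\|R^*f_\alpha\|\to0$, we also have $\liminf_j\|\Kt^*\psi_{\alpha_j}\|\ge1$.

The vectors $\psi_{\alpha_j}$ are supported in $\{0\}\times\N$ and tend weakly to $0$,
so $1_{\{0\}\times\N}\Kt$ is not compact. If $\|\Kt^*\delta_{0,n}\|$ were
$o(n^{-1/2})$, then
$\|\Kt^*\psi_\alpha\|\le\sum_nf_\alpha(n)\|\Kt^*\delta_{0,n}\|$ would tend to $0$, which
is a contradiction. The same arguments apply to $K$.
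\end{proof}

\section{Analysis of the fibered remainders}\label{sec_fibers}

We now take $\kk=\C^N$ and omit the index $\theta$. Then $W_-W_-^*$ is the projection on
the absolutely continuous subspace of $H$. By \eqref{eq_g}, the matrix $\rho$ of
\eqref{eq_rho} is the density of the absolutely continuous part of the measure
$\gamma_01_{\d\lambda}(H)\gamma_0^*$. In particular, $\int_0^1\tr\varrho_e\le N$. The
formula \eqref{eq_E} becomes
$$
\gamma_nE=c_n\sum_aP_a\gamma_0\,z(H-a)^n1_{\{|H-a|>2\}}.
$$
The map $\psi\mapsto F$ with $F(z):=\sum_nc_n\psi(n)z^n$ is an isomorphism from $\H$ to
the Hardy space $\Hardy(\D;\C^N)$, and we obtain
\begin{equation}\label{eq_B}
\|K^*\psi\|=\|BF\|_{L^2(\R;\C^N)},\qquad
(BF)(\lambda):=\rho(\lambda)^{1/2}\sum_{\{a\,\mid\,|\lambda-a|>2\}}
P_aF\big(z(\lambda-a)\big).
\end{equation}
We write $B=\sum_eB_e$, where $B_e$, for $e=(a,\pm)$, is the term of index $a$
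restricted to $\pm(\lambda-a)>2$. With $\lambda=a\pm(x+x^{-1})$, we get
\begin{equation}\label{eq_Be}
\|B_eF\|^2=\int_0^1\big\|\varrho_e(x)^{1/2}P_aF(\pm x)\big\|^2\,\d x.
\end{equation}

\subsection{Expansions at thresholds}

The thresholds are the numbers $a\pm2$. Given a threshold $\tau$, set $P:=P_{\tau-2}$
and $P':=P_{\tau+2}$, with the convention that $P_b=0$ if $b$ is not an eigenvalue of
$A$. Let also
$$
Q:=P+P',\qquad T_0:=v-L(\tau-A),\qquad\M:=Q\ker T_0.
$$

\begin{Lemma}\label{lem_threshold}
If $e=(\tau-2,+)$ or $e=(\tau+2,-)$ is an edge, then $\varrho_e$ extends analytically to
$x=1$. One has $\varrho_e(1)=0$ if and only if $\M$ is invariant under $P$. This is
automatic if $P=0$ or $P'=0$.
\end{Lemma}

\begin{proof}
Write $\zeta=\tau+\kappa^2$ with $0<\arg\kappa<\pi/2$. The matrix $v-L(\zeta-A)$ extends
holomorphically to $\kappa=0$, and
$$
v-L(\zeta-A)=T_0-2\kappa(P+iP')+O(\kappa^2).
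$$
So $g$ is meromorphic in $\kappa$ near $0$. On the ray $\arg\kappa=\pi/4$, one has
$\im L(\zeta-A)\ge c|\kappa|Q$ and $\im L(\zeta-A)\ge|\kappa|^2$. By \eqref{eq_g}, this
gives first $\|QgQ\|\le C|\kappa|^{-1}$, and then $\|gQ\|^2\le C|\kappa|^{-3}$. Hence
$\kappa gQ=Y_0+\kappa Y_1+\cdots$ is holomorphic at $0$, with
$$
T_0Y_0=0,\qquad T_0Y_1-2(P+iP')Y_0=Q.
$$
Since $\im T_0\le0$, we have $\ker T_0=\ker T_0^*$. Let $P_\M$ be the orthogonal
projection on $\M$, and let $p$ be the compression of $P$ to $\M$. The first equation
shows that $\Ran(QY_0)\subset\M$. Testing the second one against $\ker T_0$, we find
$$
QY_0=-\tfrac12\big(p+i(1-p)\big)^{-1}P_\M.
$$
The two edges correspond to $\kappa=(1-x)x^{-1/2}$ and $\kappa=i(1-x)x^{-1/2}$
respectively. This proves the analyticity, and shows that $\pi\varrho_e(1)$ is equal to
$$
P\,\frac{1-p}{p^2+(1-p)^2}\,P_\M P\qquad\hbox{and}\qquad
P'\,\frac p{p^2+(1-p)^2}\,P_\M P'
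$$
respectively. Each of these matrices vanishes if and only if $p(1-p)=0$, that is, if and
only if $P\M\subset\M$.
\end{proof}

\begin{Remark}\label{rem_deg}
Let $d=1$ and $v\ne0$. Then $P$ and $P'$ are both nonzero only if $\theta=0$, $N$ is
even and $\tau=0$. In this case, $\im L(-A)$ is positive definite on $\Ran(1-Q)$, so
$\M=\ker v\cap\Ran Q$. The space $\Ran Q$ is spanned by the indicator functions of the
even sites and of the odd sites. Thus $\M=\{0\}$, unless $v$ vanishes on one of these
two sets. Then $\M$ is spanned by the corresponding indicator function and is not
invariant under $P$. This is the degenerate case of \cite{NRT}.
\end{Remark}

\subsection{Singular values at fixed quasi-momentum}

For $m\in\N$, let $\iota_m:\Hardy(\D)\to L^2\big((0,1),(1-x)^m\d x\big)$ be the
restriction operator, and let $\iota_\infty:=0$. Asymptotics of the following type are
due to Widom \cite{Wid}. To fix the constant in our normalisation, we give a proof in
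the Appendix.

\begin{Lemma}\label{lem_model}
The operator $\iota_0$ is not compact. For $m\ge1$, one has
$\Nb(\varepsilon;\iota_m)\sim\frac2{\pi^2m}\log^2\varepsilon$ as $\varepsilon\searrow0$.
\end{Lemma}

We call a compact operator $T$ \emph{negligible} if
$\Nb(\varepsilon;T)=O(|\log\varepsilon|)$. By the inequality
$\Nb(\varepsilon+\varepsilon';T+T')\le\Nb(\varepsilon;T)+\Nb(\varepsilon';T')$, adding a
negligible operator does not change the upper and lower limits of
$\Nb(\varepsilon;\,\cdot\,)/\log^2\varepsilon$. Composing with a bounded operator does
not increase them. Truncating Taylor series shows that an operator $T$ is negligible in
the following situation: $TF$ is holomorphic and bounded by $C\|F\|$ in a fixed disc,
and its norm is taken in $L^2$ of a finite measure supported in a smaller disc.

\begin{proof}[Proof of Theorem \ref{thm_per}(a)--(c)]
(i) By Lemma \ref{lem_threshold} and Rellich's theorem \cite[Sec.~II.6]{Kat}, we have
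near $x=1$
$$
\varrho_e(x)=U_e(x)^*\diag\big(r_{e,i}(x)\big)U_e(x),\qquad
r_{e,i}(x)\asymp(1-x)^{m_{e,i}}\quad(x<1),
$$
with $U_e$ analytic, and unitary for real $x$. Here $r_{e,i}=0$ if $m_{e,i}=\infty$.
Choose $\delta>0$ so small that this holds on $(1-\delta,1)$, that $U_e$ and $U_e^{-1}$
are holomorphic near the closure of $\mathcal O:=\{|z-1|<2\delta\}$, and that the
intervals $J_e:=\{a\pm(x+x^{-1})\mid1-\delta<x<1\}$ are disjoint.

The part $x\le1-\delta$ of each $B_e$ is negligible. The remaining parts have orthogonal
ranges, contained in $L^2(J_e;\C^N)$. So, up to a negligible operator and to equivalence
of norms, $B$ can be replaced by the operator
$$
\widetilde B:F\mapsto\Big(\big(U_e(x)P_aF(\pm x)\big)_i\Big)_{e,i}
\in\bigoplus_{e,i}L^2\big((1-\delta,1),(1-x)^{m_{e,i}}\d x\big),
$$
where the terms with $m_{e,i}=\infty$ are omitted. Let
$\iota:=\bigoplus_{e,i}\iota_{m_{e,i}}$, with values restricted to $(1-\delta,1)$. This
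restriction is also a negligible change.

(ii) We now compare $\widetilde B$ with $\iota$. For a matrix function $U$ holomorphic
near $\overline{\mathcal O}$, set
$$
(\mathcal C_UF)(z):=\frac1{2\pi i}\int_{\partial\D\cap\mathcal O}
\frac{U(\zeta)F(\zeta)}{\zeta-z}\,\d\zeta.
$$
This operator is bounded in $\Hardy$, and $\mathcal C_UF$ is holomorphic and bounded by
$C\|F\|$ for $|z+1|<3\delta/2$. By Cauchy's formula in $\D\cap\mathcal O$, the difference
$UF-\mathcal C_UF$ is given by the same integral taken over
$\partial\mathcal O\cap\D$. The bound $|F(\zeta)|\le(1-|\zeta|)^{-1/2}\|F\|$ is
integrable on this arc. So $UF-\mathcal C_UF$ is holomorphic and bounded by $C\|F\|$ for
$|z-1|<3\delta/2$. Define bounded operators by
$$
\mathcal CF:=\big(\mathcal C_{U_e}[P_aF(\pm\,\cdot\,)]\big)_e,\qquad
\mathcal C'(F_e)_e:=\sum_e\big(\mathcal C_{U_e^{-1}}F_e\big)(\pm\,\cdot\,).
$$
By what precedes, $\widetilde B-\iota\,\mathcal C$ and $\iota-\widetilde B\,\mathcal C'$
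are negligible.

It follows from Lemma \ref{lem_model} that $K$ is compact if and only if all $m_{e,i}$
are nonzero, and that in this case
$\Nb(\varepsilon;K)/\log^2\varepsilon\to2\sigma/\pi^2$. By \eqref{eq_KK} and Lemma
\ref{lem_R}, $\Kt$ is compact if and only if $K$ is, and then
$\Nb(\varepsilon;\Kt)=O(\log^2\varepsilon)$. With Lemma \ref{lem_threshold}, this proves
(a), as well as the limit and the upper bound on $s_j(\Kt)$ in (b).

(iii) There are $2N$ pairs $(e,i)$. Since $\rho=0$ outside the spectrum of $H_0$, one
has $\varrho_e=0$ for $e=(a_{\max},+)$ and $e=(a_{\min},-)$, where $a_{\max}$ and
$a_{\min}$ are the extreme eigenvalues of $A$. Thus $\sigma\le2(N-1)$.

If $\sigma>0$, choose $e=(a,\pm)$ such that some $m_{e,i}$ is finite. We have
$P_a1_{J_e}(H_0)=0$. As $R$ commutes with $P_a$ and $S$ commutes with $H_0$, the
relation \eqref{eq_KK} gives $P_a\Kt\,1_{J_e}(H_0)=P_aK1_{J_e}(H_0)$. By the
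intertwining property, the adjoint of this operator corresponds in \eqref{eq_B} to
$1_{J_e}B_e$. The argument of (i)--(ii), applied to this single edge, yields
$\Nb(\varepsilon;\Kt)\ge c\log^2\varepsilon$ for small $\varepsilon$. This completes the
proof of (b).

(iv) Let $d=1$ and $\theta\notin\pi\Z$. The eigenvalues of $A$ are then simple and lie
in $(-2,2)$, and the eigenvectors have no zero component. Let $e=(a,\pm)$ be one of the
$2(N-1)$ edges not excluded in (iii), and let $\tau:=a\pm2$. There is an eigenvalue $a'$
with $|\tau-a'|<2$, namely $a_{\max}$ or $a_{\min}$. If $T_0$ is invertible and
$P_{a'}T_0^{-1}P_a\ne0$, then \eqref{eq_g} shows that $P_a\rho P_a$ has a finite nonzero
limit at $\tau$, so that $m_{e,1}=1$. These two conditions express the non-vanishing of
polynomials in $v$. They hold for $v=\alpha+\epsilon\,|\delta_1\rangle\langle\delta_1|$
with $\alpha$ large and $\epsilon\ne0$ small, because then
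$$
P_{a'}T_0^{-1}P_a=-\frac\epsilon{\alpha\,(\alpha-L(\tau-a'))}\,
P_{a'}|\delta_1\rangle\langle\delta_1|P_a+O(\epsilon^2).
$$
So the polynomials are nonzero, and (c) follows from (b).
\end{proof}

\subsection{Integration over the quasi-momentum}

\begin{proof}[Proof of Theorem \ref{thm_per}(d)]
(i) The difference of two eigenvalues \eqref{eq_eigen} is a trigonometric polynomial of
mean zero in the variables $\theta_l/N_l$. It is therefore different from $4$ for a.e.\
$\theta$. For such $\theta$, Lemma \ref{lem_threshold} gives
$\varrho_e^\theta(x)=O(1-x)$ for all edges. Let $h(\theta)$ be the supremum of the
numbers $h\in[0,1/2]$ such that $\tr\varrho_e^\theta(x)\le(1-x)^{1/2}$ for all $e$ and
all $x\in(1-h,1)$ at which the inverse in \eqref{eq_rho} exists. Then $h>0$ almost
everywhere.

The matrix $A^\theta$ is a rational function of $u:=(\tan(\theta_l/4))_l\in[-1,1]^d$. By
the Tarski--Seidenberg theorem, $h$ is a semialgebraic function of $u$. Hence there is a
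nonzero polynomial $q$ such that $h$ is continuous and positive where $q\ne0$. We now use
the following form of \L ojasiewicz's inequality \cite[Prop.~2.6.4]{BCR}: if $q$ is
continuous and semialgebraic on a compact semialgebraic set, and $\varphi$ is continuous
and semialgebraic on $\{q\ne0\}$, then $q^M\varphi$ is bounded for some integer $M$. It
gives $h\ge c|q|^M$. Since $\log|q|$ is locally square integrable, we get
$\int\log^2h(\theta)\,\d\theta<\infty$.

(ii) Let $J$ be an integer with $2^{-J}\le h(\theta)$. The part $x>1-2^{-J}$ of the
integral \eqref{eq_Be} is at most
$$
\|F\|^2\int_{1-2^{-J}}^1\frac{\tr\varrho_e(x)}{1-x}\,\d x\le2^{1-J/2}\|F\|^2.
$$
On each interval $[1-2^{-j},1-2^{-j-1}]$ with $0\le j<J$, replace $F(\pm\,\cdot\,)$ by
its Taylor polynomial of degree $J$ at the midpoint. In the disc of radius $2^{-j-1}$
about this point, one has $|F(\pm z)|\le2^{1+j/2}\|F\|$. So the error is at most
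$C2^{j/2-J}\|F\|\le C2^{-J/2}\|F\|$. Since $\int_0^1\tr\varrho_e\le N$, we obtain
$\Nb(C2^{-J/4};K^\theta)\le CJ^2$, with $C$ depending only on $N$. Together with
\eqref{eq_KK} and Lemma \ref{lem_R}, this gives
$$
\Nb(\varepsilon;\Kt^\theta)\le C\big(|\log h(\theta)|+\log(2/\varepsilon)\big)^2,
\quad\varepsilon\in(0,1).
$$
We integrate in $\theta$ to get the first claim. The second one follows from the uniform
boundedness of $\Kt^\theta$ and from the identity
$\sum_js_j(T)^p=p\int_0^\infty\varepsilon^{p-1}\Nb(\varepsilon;T)\,\d\varepsilon$.
\end{proof}

\appendix
\section{Appendix}

We collect here the proofs of the two lemmas on scalar operators.

\begin{proof}[Proof of Lemma \ref{lem_R}]
Summing a geometric series, one finds that $\Pi$ has in the variable $\omega$ the kernel
$\frac i{2\pi}\sin\omega'\,(\cos\omega'-\cos\omega+i0)^{-1}$ with respect to
$\d\omega'$. The Fourier transforms $\int\e^{-i\xi r}k(r)\,\d r$ of the functions
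$1/(2\sinh(r/2))$ and $1/(2\cosh(r/2))$ are $-i\pi\tanh(\pi\xi)$ and
$\pi/\cosh(\pi\xi)$. So, in the representation \eqref{eq_s}, the kernels of
$\Pi-\frac12$ and $\Pi_0-\frac12$ are the principal values
$$
\frac{(\cosh s/\cosh t)^{1/2}}{2\pi i\sinh(s-t)}\qquad\hbox{and}\qquad
\frac{\cosh\frac{s+t}2\big/\cosh t}{2\pi i\sinh(s-t)}
$$
respectively. Since $\cosh s\cosh t-\cosh^2\frac{s+t}2=\sinh^2\frac{s-t}2$, we obtain
$$
R(s,t)=\frac{\tanh\frac{s-t}2}
{4\pi i\cosh t\,\big(\sqrt{\cosh s\cosh t}+\cosh\frac{s+t}2\big)}.
$$
For $|\im s|\le\pi/4$, both terms in the last bracket have argument in
$[-\pi/8,\pi/8]$. Thus $Rf$ is holomorphic in this strip, and bounded there by
$C\e^{-|\re s|/2}\|f\|$. Cover $[-M,M]$ by $O(M)$ intervals of length $\pi/4$, replace
$Rf$ on each of them by its Taylor polynomial of degree $M$ at the midpoint, and replace
it by $0$ elsewhere. This approximates $R$ within $C\e^{-cM}$ by an operator of rank
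$O(M^2)$, which proves the first claim.

Next, with $\cos\omega=\tanh s$ and $\cos\omega'=\tanh t$, one has
$$
(\cosh s)^{1/2}R(s,t)=\frac{\tanh\frac{s-t}2}
{4\pi i(\cosh t)^{3/2}\big(1+\cos\frac{\omega-\omega'}2\big)}.
$$
As a function of $\omega$, the right-hand side has supremum and total variation at most
$C(\cosh t)^{-3/2}$. So $\widehat{Rf}$ has supremum and total variation at most
$C\|f\|$, and its cosine coefficients satisfy $|(Rf)(n)|\le C\|f\|/(n+1)$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem_model}]
Set $x=\tanh(r/2)$ and $f(r):=(1-x^2)^{1/2}F(x)$. Then $f(r)=\langle k_r,F\rangle$, where
the normalised reproducing kernels $k_r$ satisfy
$\langle k_r,k_{r'}\rangle=1/\cosh\frac{r-r'}2$. Consequently,
$$
|f|\le\|F\|,\qquad|f^{(p)}|\le C_p\|F\|\quad(p\ge1),\qquad
\|\iota_mF\|^2\asymp\int_0^\infty\e^{-mr}|f(r)|^2\,\d r.
$$
As $r\to\infty$, $k_r$ tends weakly to $0$ while $\|\iota_0k_r\|$ does not tend to $0$.
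So $\iota_0$ is not compact.

Let $m\ge1$. We use the classical device of Blaschke products with graded zeros. The
Blaschke factor vanishing at $\tanh(r'/2)$ has modulus $\e^{-G(r-r')}$ at $x$, where
$G(r):=\log\coth(|r|/2)$ and $\int_\R G=\pi^2/2$. For large $\ell$, set
$D(r):=\frac2{\pi^2}(\ell-mr/2)_+$. For each integer $p\ge-\log\ell$, place in
$[p,p+1)$ the $\lceil D(p)\rceil$ nodes $p+j/\lceil D(p)\rceil$. The total number of
nodes $r_i$, and also the number of nonnegative ones, is
$\frac{2\ell^2}{\pi^2m}+O(\ell\log\ell)$.

Let $U(r)$ be the sum of $G(r-r_i)$ over all the nodes except one nearest to $r$. The
function $G$ is monotone on each half-line, has a logarithmic singularity at $0$, and is
$O(\e^{-|r|})$ at infinity. Comparing sums with integrals, we see that the nodes in
$[p,p+1)$ contribute
$\lceil D(p)\rceil\int_p^{p+1}G(r-r')\,\d r'+O(\e^{-|r-p|}\log\ell)$ to $U(r)$. Since
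$\lceil D(p)\rceil=D(r)+O(1+|r-p|)$, it follows that
\begin{equation}\label{eq_U}
U(r)=(\ell-mr/2)_++O(\log\ell)\quad\hbox{uniformly in $r\ge0$.}
\end{equation}

If $F$ vanishes at all the points $x_i:=\tanh(r_i/2)$, then
$|f(r)|\le\e^{-U(r)}\|F\|$. By \eqref{eq_U}, we get
$\|\iota_mF\|\le\ell^C\e^{-\ell}\|F\|$. This gives the upper bound on
$\Nb(\varepsilon;\iota_m)$.

For the lower bound, we keep only the nonnegative nodes. Let $b_i$ be the Blaschke
product vanishing at the points $x_j$ with $j\ne i$, and let $F$ belong to the span of
the functions
$$
\Phi_i(z):=\frac{b_i(z)}{b_i(x_i)}\,\frac{1-x_i^2}{1-x_iz}.
$$
Since $\Phi_i(x_j)=\delta_{ij}$, these functions are linearly independent and
$F=\sum_iF(x_i)\Phi_i$. Using \eqref{eq_U} and $r_i\le2\ell/m+1$, we obtain
$$
\|F\|\le\sum_i\e^{U(r_i)}|f(r_i)|\le\ell^C\e^\ell\max_i\e^{-mr_i/2}|f(r_i)|.
$$
For any $\nu\in(0,1)$, the Gagliardo--Nirenberg inequality and the bounds on $f^{(p)}$
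give $|f(r_i)|\le C_\nu\|f\|_{L^2(r_i,r_i+1)}^{1-\nu}\|F\|^\nu$. Hence
$\|F\|\le C_\nu\ell^C\e^\ell\|\iota_mF\|^{1-\nu}\|F\|^\nu$, that is,
$$
\|\iota_mF\|\ge\big(C_\nu\ell^C\e^\ell\big)^{-1/(1-\nu)}\|F\|
$$
on a space of dimension $\frac{2\ell^2}{\pi^2m}+O(\ell\log\ell)$. Letting first
$\ell\to\infty$ and then $\nu\searrow0$, we get the lower bound.
\end{proof}

\end{document}
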